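\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sL}{sl}
\DeclareMathOperator{\St}{St}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\newcommand{\half}{\tfrac{1}{2}}

\begin{document}

\begin{center}
{\Large\bf A short proof of the embedding theorem for prime Lie algebras with the standard identity of degree~$5$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The bracket $ab'-a'b$ turns a commutative differential algebra into a Lie algebra that satisfies the standard Lie identity of degree~$5$.
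Razmyslov \cite{Raz85} showed that every simple Lie algebra with this identity can be realized by such a bracket.
Building on his work, Pogudin and Razmyslov \cite{PR} proved that in characteristic zero every prime Lie algebra with this identity embeds into the Lie algebra of a prime differential algebra.
We give a short proof of their theorem that starts from the identity itself and assumes no result of these papers.
The necessary consequences of the identity come from two lemmas on $\half$-derivations.
Outside the case of $\sL_2$, the embedding is given by an explicit formula.
\end{abstract}

\section{Preliminaries}

We work over a field $k$ of characteristic zero.
By a \textit{differential algebra} we mean a commutative associative $k$-algebra $A$ with a $k$-linear derivation $a\mapsto a'$.
An ideal of $A$ is \textit{differential} if it is stable under the derivation.
The algebra $A$ is \textit{prime} (resp. \textit{semiprime}) if products (resp. squares) of nonzero differential ideals are nonzero.
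For $s\in A$, the quotient rule makes the localization $A_s$ a differential algebra.

Prime and semiprime Lie algebras are defined in the same way, using brackets of ideals.
In a nonzero prime Lie algebra no term of the derived series vanishes, so such an algebra is not solvable.

Let $L$ be a Lie algebra.
For $x\in L$ and $a\in\End_k L$ put $x(a)=\ad x\circ a-a\circ\ad x$, so that
\begin{equation}\label{eq:leibniz}
[x,ay]=x(a)y+a[x,y].
\end{equation}
This is an action of $L$ on the algebra $\End_k L$ by derivations.
We call a subspace of $\End_k L$ \textit{stable} if the action preserves it.

Following Filippov \cite{Fil98,Fil99}, we call $a\in\End_k L$ a \textit{$\half$-derivation} if
\begin{equation}\label{eq:half}
2a[x,y]=[ax,y]+[x,ay]\qquad\text{for all } x,y\in L.
\end{equation}
By \eqref{eq:leibniz}, we have $x(a)y-y(a)x=[ax,y]+[x,ay]-2a[x,y]$.
Hence \eqref{eq:half} is equivalent to
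\begin{equation}\label{eq:sym}
x(a)y=y(a)x\qquad\text{for all } x,y\in L.
\end{equation}
The space of $\half$-derivations is stable.
Indeed, apply $\ad w$ to \eqref{eq:half} and subtract the instances of \eqref{eq:half} for the pairs $([w,x],y)$ and $(x,[w,y])$.
What remains is \eqref{eq:half} for the operator $w(a)$.

The symbol $\cyc$ always denotes the sum over the three cyclic permutations of the letters $x,y,z$.

\section{On the embedding theorem}

The \textit{Lie algebra of special derivations} $\Diff A$ of a differential algebra $A$ consists of the symbols $a\partial$, where $a\in A$, with the bracket
$$
[a\partial,b\partial]=(ab'-a'b)\partial .
$$
It satisfies the \textit{standard Lie identity of degree $5$}, denoted by $\St_5$:
$$
\sum_{\sigma\in S_4}(-1)^{\sigma}\ad x_{\sigma(1)}\ad x_{\sigma(2)}\ad x_{\sigma(3)}\ad x_{\sigma(4)}=0 .
$$

Razmyslov \cite{Raz85} (see also \cite[\S 46]{Raz94}) proved that a simple Lie algebra satisfying $\St_5$ embeds into some $\Diff A$.
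Poinsot \cite{Poinsot} studied the universal homomorphism of a Lie algebra to an algebra of this form, and Pogudin and Razmyslov \cite{PR} established the embedding for prime and semiprime algebras.
Some hypothesis besides $\St_5$ is necessary: Dotsenko, Mashurov and Sartayev \cite{DMS} found a quotient of a subalgebra of some $\Diff A$ that admits no such embedding.

As in \cite{Raz85,PR}, we use the operators
$$
\langle x_1,x_2,x_3\rangle=\sum_{\sigma\in S_3}(-1)^{\sigma}\ad x_{\sigma(1)}\ad x_{\sigma(2)}\ad x_{\sigma(3)}\in\End_k L .
$$
Let $V$ be their linear span, and let $R$ be the subalgebra of $\End_k L$ generated by $V$ and the identity.
The next proposition is due, in essence, to Razmyslov (see \cite{Raz85} and \cite[Proposition~46.3]{Raz94}).
The proof in \cite{PR} takes these identities as known; we derive them from $\St_5$ in Section~\ref{sec:identities}.

\begin{proposition}\label{prop:identities}
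If a Lie algebra $L$ satisfies $\St_5$, then
\begin{enumerate}
\item $V$ is stable and consists of $\half$-derivations;
\item $R$ is stable and commutative;
\item $x(a)\,y(b)=x(b)\,y(a)$ for all $x,y\in L$ and $a,b\in V$.
\end{enumerate}
\end{proposition}

Our aim is the following theorem, which is proved in Section~\ref{sec:theorem}.

\begin{theorem}[{\cite[Theorem~1]{PR}}]\label{th:main}
Every prime Lie algebra over a field of characteristic zero that satisfies $\St_5$ is isomorphic to a subalgebra of $\Diff A$ for some prime differential algebra $A$.
\end{theorem}

The semiprime case follows by the usual subdirect decomposition, as in \cite{PR}.

\begin{corollary}[{\cite[Corollary~2]{PR}}]
Every semiprime Lie algebra $L$ over $k$ that satisfies $\St_5$ embeds into $\Diff A$ for some semiprime differential algebra $A$.
\end{corollary}

\begin{proof}
Given a nonzero $x_0\in L$, choose successively nonzero elements $x_{i+1}\in[I_i,I_i]$, where $I_i$ is the ideal generated by $x_i$.
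Let $P$ be maximal among the ideals containing no $x_i$.
Any larger ideal contains all $x_i$ from some index on, hence so does the bracket of two larger ideals.
Thus $L/P$ is prime, and $x_0\notin P$.
By Theorem~\ref{th:main}, $L$ therefore embeds into $\prod\Diff A_\alpha=\Diff\prod A_\alpha$ with all $A_\alpha$ prime.
The algebra $\prod A_\alpha$ is semiprime.
\end{proof}

\begin{remark}
The idea of the proof is to regard the elements of $V$ as functions on a curve and the elements of $L$ as vector fields.
The ratio of two vector fields $x$ and $g$ is then $x(t)/g(t)$ for a nonconstant function $t$, and this ratio is the embedding.

From \cite{PR} we retain the division into two cases, the reduction of the first case to $\sL_2$, the argument of Lemma~\ref{lem:ann}, the device of inverting one element of a direct product and then linearizing, and the final use of Zorn's lemma.
The explicit formula replaces three constructions of \cite{PR}: the free extension of $L$ inside its variety, the Lie bracket on a localized power of that extension, and the identification of the result with an algebra of special derivations.
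The appeals to \cite{Raz85,Raz94} are replaced by Lemmas~\ref{lem:half} and~\ref{lem:commute} and formula~\eqref{eq:metab}.
The only structure theorem that we quote is the classification of Lie algebras of dimension at most three.
\end{remark}

\begin{remark}
Filippov proved that the $\half$-derivations of a prime Lie algebra form a commutative algebra (\cite[Theorem~5]{Fil99}; see also \cite[\S 2]{Zus}).
We do not use this theorem.
Lemma~\ref{lem:commute} gives the commutativity that we need, and it holds in every Lie algebra.
The first identity in \eqref{eq:three}, with its proof, is the counterpart of the identity $\cyc x[y,z]=0$ for transposed Poisson algebras \cite{BBGW}.
We have not compared Section~\ref{sec:identities} with the original calculations of Razmyslov and Filippov, and individual steps may occur there.
\end{remark}

\section{Proof of Proposition~\ref{prop:identities}}\label{sec:identities}

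Fix $x,y,z\in L$ and put $T=\langle x,y,z\rangle$.
Collecting the six terms of $T$ by their first or by their last factor gives
\begin{equation}\label{eq:T}
T=\cyc\ad x\,\ad[y,z]=\cyc\ad[y,z]\,\ad x .
\end{equation}

\begin{lemma}\label{lem:half}
If $L$ satisfies $\St_5$, then $T$ is a $\half$-derivation.
\end{lemma}

\begin{proof}
Write $\St_5$ for the elements $u,x,y,z$.
Collecting the first two and the last two factors into commutators and changing the sign, we get
$$
0=\cyc\bigl(\ad[x,u]\,\ad[y,z]+\ad[y,z]\,\ad[x,u]\bigr)=2\cyc\ad[x,u]\,\ad[y,z]+\ad(Tu).
$$
The second equality uses $PQ+QP=2PQ+[Q,P]$ and $\cyc[[y,z],[x,u]]=Tu$.
Therefore
$$
F(u,v):=\cyc\bigl[[x,u],[[y,z],v]\bigr]=-\half[Tu,v].
$$
Since $\ad x$ and $\ad[y,z]$ are derivations, \eqref{eq:T} yields
$$
T[u,v]=[Tu,v]+[u,Tv]+F(u,v)-F(v,u)=\half[Tu,v]+\half[u,Tv]. \qedhere
$$
\end{proof}

\begin{lemma}\label{lem:commute}
In an arbitrary Lie algebra, $T$ commutes with every $\half$-derivation.
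\end{lemma}

\begin{proof}
We first show that every $\half$-derivation $b$ satisfies
\begin{equation}\label{eq:three}
\cyc x(b)[y,z]=0,\qquad \cyc[x,b[y,z]]=0,\qquad \cyc[[y,z],bx]=0 .
\end{equation}
By \eqref{eq:half} for $x(b)$ and \eqref{eq:sym} for $b$,
$$
2x(b)[y,z]=[x(b)y,z]-[z(b)x,y].
$$
The two brackets on the right differ by a cyclic permutation, so the first sum in \eqref{eq:three} vanishes.
The other two sums equal the first one by the Jacobi identity, because \eqref{eq:leibniz} and \eqref{eq:sym} give
$$
[x,b[y,z]]=x(b)[y,z]+b[x,[y,z]],\qquad [[y,z],bx]=x(b)[y,z]+b[[y,z],x].
$$

Now let $a$ be a $\half$-derivation, let $w\in L$, and put $b=w(a)$.
Then $b$ is a $\half$-derivation, and $u(a)w=bu$ for all $u\in L$.
By \eqref{eq:T},
$$
Ta-aT=\cyc\bigl(\ad x\circ[y,z](a)+x(a)\circ\ad[y,z]\bigr).
$$
Apply this operator to $w$ and use \eqref{eq:half} for $x(a)$:
$$
(Ta-aT)w=\cyc\Bigl([x,b[y,z]]+\half[x(a)[y,z],w]+\half[[y,z],bx]\Bigr).
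$$
Each of the three sums is zero by \eqref{eq:three}, applied to $b$ or to $a$.
\end{proof}

Proposition~\ref{prop:identities} now follows.
Since $w(\ad x)=\ad[w,x]$, we have
$$
w(T)=\langle[w,x],y,z\rangle+\langle x,[w,y],z\rangle+\langle x,y,[w,z]\rangle .
$$
So $V$ is stable, and hence so is $R$.
By Lemma~\ref{lem:half} the elements of $V$ are $\half$-derivations, and by Lemma~\ref{lem:commute} they commute.
Finally, for $a,b\in V$ and $x,y,w\in L$, commutativity and \eqref{eq:sym} give
$$
x(a)\,y(b)\,w=x(a)\,w(b)\,y=w(b)\,y(a)\,x=y(a)\,x(b)\,w . \eqno\square
$$

\section{Proof of Theorem~\ref{th:main}}\label{sec:theorem}

Let $L$ be a prime Lie algebra satisfying $\St_5$.
We may assume that $L\neq0$.

\begin{lemma}\label{lem:ann}
Let $U$ be a nonzero stable space of $\half$-derivations of $L$.
If $x\in L$ and $Ux=0$, then $x=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:leibniz}, both $N=\{x\in L\mid Ux=0\}$ and the span $UL\neq0$ are ideals.
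For $x\in N$, $y\in L$ and $a\in U$ we have $[x,ay]=2a[x,y]-[ax,y]=0$.
Thus $[N,UL]=0$, and primeness forces $N=0$.
\end{proof}

\underline{Suppose that $g(t)=0$ for all $g\in L$ and $t\in V$.}
Then $L$ acts trivially on $R$.
By \eqref{eq:leibniz} the bracket of $L$ is $R$-bilinear, and every $a\in R$ is a $\half$-derivation.
Lemma~\ref{lem:ann} with $U=ka$ shows that every nonzero $a\in R$ is injective.
Hence $R$ is a domain and $L$ is a torsion-free $R$-module.
So $L$ embeds into the Lie algebra $K\otimes_R L$, where $K$ is an algebraic closure of the field of fractions of $R$.

Expand $\langle x,y,z\rangle w$ and $\langle w,y,z\rangle x$ by the second formula in \eqref{eq:T}.
Both contain the terms $[[z,x],[y,w]]$ and $[[x,y],[z,w]]$, and their difference is
\begin{equation}\label{eq:metab}
\langle x,y,z\rangle w-\langle w,y,z\rangle x=2[[y,z],[x,w]] .
\end{equation}
As $L$ is not solvable, we can therefore choose $x,y,z$ with $\langle x,y,z\rangle\neq0$.
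The cyclic sum of \eqref{eq:metab} reduces to
$$
\langle x,y,z\rangle w=\cyc\langle w,y,z\rangle x\qquad\text{for all } w\in L,
$$
so $x,y,z$ span $K\otimes_R L$ over $K$.
Over an algebraically closed field of characteristic zero, the only nonsolvable Lie algebra of dimension at most three is $\sL_2$ (see \cite[Ch.~I, \S 4]{Jac}).
Thus
$$
L\subset K\otimes_R L\cong\sL_2(K)\cong K\partial+K\xi\partial+K\xi^2\partial\subset\Diff K[\xi],
$$
where $K[\xi]$ carries the derivation $d/d\xi$.
Being a domain, $K[\xi]$ is prime.

\medskip

\underline{Suppose now that some $g(t)$ is nonzero.}
The span $U$ of all $g(t)$, where $g\in L$ and $t\in V$, is then a nonzero stable subspace of $V$.
Let $C$ be the commutative algebra of all maps $f\colon L\times V\to R$, with pointwise operations and the derivation
$$
f'(g,t)=g\bigl(f(g,t)\bigr).
$$
Define $s\in C$ and, for $x\in L$, an element $\hat x\in C$ by
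$$
s(g,t)=g(t),\qquad \hat x(g,t)=x(t).
$$

\begin{lemma}\label{lem:embedding}
The linear map $\varphi\colon L\to\Diff C_s$, $\varphi(x)=(\hat x/s)\partial$, is an injective homomorphism of Lie algebras.
\end{lemma}

\begin{proof}
By part 3 of Proposition~\ref{prop:identities}, the value of $\hat x\hat y'-\hat x'\hat y$ at $(g,t)$ is
$$
x(t)\,g(y(t))-y(t)\,g(x(t))=\bigl(x(y(t))-y(x(t))\bigr)\,g(t)=[x,y](t)\,g(t).
$$
In other words, $\hat x\hat y'-\hat x'\hat y=\widehat{[x,y]}\,s$.
Consequently,
$$
[\varphi(x),\varphi(y)]=\frac{\hat x\hat y'-\hat x'\hat y}{s^2}\,\partial=\varphi([x,y]).
$$

Let $\varphi(x)=0$.
Then $s^{m-1}\hat x=0$ for some $m\geqslant1$, that is, $g(t)^{m-1}x(t)=0$ for all $g$ and $t$.
Applying this operator to $g$ and using $x(t)g=g(t)x$, we obtain
$$
g(t)^m x=0\qquad\text{for all } g\in L,\ t\in V .
$$
Substitute $g=\sum_{i=1}^m\lambda_ig_i$ and $t=\sum_{j=1}^m\mu_jt_j$ with arbitrary $g_i\in L$, $t_j\in V$ and $\lambda_i,\mu_j\in k$.
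Since $k$ is infinite, the coefficient of $\lambda_1\cdots\lambda_m\mu_1\cdots\mu_m$ vanishes:
$$
\sum_{\sigma,\tau\in S_m}g_{\sigma(1)}(t_{\tau(1)})\cdots g_{\sigma(m)}(t_{\tau(m)})\,x=0 .
$$
By parts 2 and 3 of Proposition~\ref{prop:identities}, each of the $(m!)^2$ summands equals $g_1(t_1)\cdots g_m(t_m)\,x$.
The characteristic is zero, so $U^mx=0$.
Applying Lemma~\ref{lem:ann} $m$ times, we get $x=0$.
\end{proof}

It remains to pass to a prime quotient of $C_s$.
Identify $L$ with $\varphi(L)$.
For every differential ideal $J\subset C_s$, the intersection $L\cap J\partial$ is an ideal of $L$.
By Zorn's lemma, choose $J$ maximal subject to $L\cap J\partial=0$, and put $A=C_s/J$.
Then $L$ embeds into $\Diff A$.
If differential ideals $J_1$ and $J_2$ strictly contain $J$, then maximality of $J$ and primeness of $L$ give
$$
0\neq[L\cap J_1\partial,\ L\cap J_2\partial]\subset L\cap(J_1J_2)\partial .
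$$
Hence $J_1J_2\not\subset J$, and $A$ is prime. \hfill$\square$

\end{document}
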